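\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\trind}{trind}

\begin{document}
\title[On the uniform classification of function spaces]{On the uniform classification of function spaces over metrizable compacta}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{54C35, 54F45, 54H05}
\keywords{Function spaces; Pointwise topology; $u$-equivalence; First level Borel isomorphism}

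\begin{abstract}
Let $X$ be a countable-dimensional metrizable compactum, for instance a finite-dimensional one. We prove that $C_p(X)$ is uniformly homeomorphic to $C_p(Y)$ if and only if $Y$ is a metrizable compactum and some bijection of $X$ onto $Y$ is continuous on each member of a countable closed cover of $X$. Thus, in this class, $u$-equivalence coincides with first level Borel isomorphism. The condition is sufficient for arbitrary metrizable compacta.
\end{abstract}
\maketitle

\section{Introduction}

The symbol $C_p(X)$ stands for the continuous real functions on a Tychonoff space $X$, with the topology and the uniformity inherited from $\RR^X$. Spaces $X$ and $Y$ are \textit{$u$-equivalent} if $C_p(X)$ and $C_p(Y)$ are uniformly homeomorphic. By a \textit{compactum} we mean a compact metrizable space.

A basic problem of Arhangel'skii's programme (see \cite{A}, \cite{M}) is to express such equivalences in terms of the topology of $X$ and $Y$. We solve it for the $u$-equivalence of \textit{countable-dimensional} compacta, i.e., those which are countable unions of finite-dimensional subspaces. Call a map \textit{piecewise continuous} if its domain is a countable union of compact sets on each of which the map is continuous.

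\begin{theorem}\label{main}
For a countable-dimensional compactum $X$ and a Tychonoff space $Y$ the following conditions are equivalent:
\begin{enumerate}[(a)]
\item $X$ and $Y$ are $u$-equivalent;
\item $Y$ is a compactum and there are piecewise continuous injections $X\to Y$ and $Y\to X$;
\item $Y$ is a compactum and there is a piecewise continuous bijection $X\to Y$.
\end{enumerate}
\end{theorem}

By the Jayne--Rogers theorem \cite{JR}, the bijections in (c) are the \textit{first level Borel isomorphisms}, that is, those which preserve $F_\sigma$-sets in both directions. We prove (c)$\Rightarrow$(a) for all compacta. We do not know whether the converse needs the assumption on dimension.

Let us describe the earlier work. Gul'ko \cite{Gu1} showed that the infinite countable compacta form a single $u$-equivalence class, which together with \cite{BG} settles the zero-dimensional case. G\'orak \cite{Gor} described the class of the $n$-cube, and for some universal spaces, such as the Hilbert cube, one can use Valov's linear theory \cite{V}. As far as we know, no general criterion was available even in dimension one. The main necessary condition comes from \cite{Gu2} (see also \cite{M}): each of two $u$-equivalent compacta is a countable union of closed sets embeddable in the other. It is not sufficient, since van Mill, Pelant and Pol \cite{vMPP} found a one-dimensional compactum $X$ which is not $u$-equivalent to $X\oplus X$. Theorem \ref{main} says that what is missing is precisely the disjointness of the embedded pieces. More recent papers, such as \cite{ELV} and \cite{KV}, deal with the preservation of individual properties.

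Our starting point is the method of G\'orak, Krupski and Marciszewski \cite{GKM}, which grew out of \cite{Gu1} and \cite{Gor}. A function space can be split along a closed set by a nonlinear map which almost preserves the norm, so one may split infinitely often without accumulating constants. In \cite{GKM} this served to study images of $C_p([0,1])$ and squares of function spaces. We use it to take $C_p(X)$ apart along an arbitrary countable partition into locally closed sets, and then show that this accounts for all $u$-equivalences in our class.

For the second part we adapt several known ideas. These are Gul'ko's supports \cite{Gu2}, linearization by rescaling and differentiation (cf. \cite{HM}), von Neumann traces, Tarski's use of invariant measures and the Bernstein division theorem (see \cite{T}), and vanishing marker sets from Borel and Cantor dynamics (see \cite{KM}, \cite{Me}). Borel constructions are too coarse for us, as all our sets must be $\sigma$-compact.

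Section 2 fixes the terminology. The implication (c)$\Rightarrow$(a) is proved in Section 3, and (b)$\Rightarrow$(c) in Section 4. In Section 5 we derive from a uniform homeomorphism an inequality for invariant measures. Section 6 converts it into an injection and lists some consequences.

\section{Preliminary facts and definitions}

All $\sigma$-compact spaces below are metrizable. A subset of such a space is \textit{ambiguous} if both it and its complement are $\sigma$-compact. Piecewise continuous maps between $\sigma$-compact spaces are closed under composition, restriction to $\sigma$-compact sets, and countable pasting. They preserve $\sigma$-compactness under images and preimages, and the inverse of an injective one is piecewise continuous.

We order each $\sigma$-compact space $Z$ lexicographically, using an embedding in the Hilbert cube. This order and the diagonal are ambiguous in $Z\times Z$. All choices among finitely many points are made according to this order. A map whose values are finite subsets of $Z$ is called piecewise continuous if the number of elements and, for each $i$, the $i$th element are so. The next fact will often be used without comment.

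\begin{fact}\label{procedure}
Suppose that $f(z)$ is computed from $z$ by a procedure which always terminates. Suppose that each step either applies one of countably many given piecewise continuous maps, or branches on membership in one of countably many given ambiguous sets. Then $f$ is piecewise continuous.
\end{fact}

Indeed, there are countably many possible runs. Each occurs on a $\sigma$-compact set, on which $f$ is a fixed composition of piecewise continuous maps.

\begin{definition}
A locally finite bipartite graph between $\sigma$-compact spaces $A$ and $B$ is \textit{tame} if the set of neighbors depends piecewise continuously on the vertex. Its \textit{involutions} are the maps $\gamma_{ik}$ of $Z=A\oplus B$ defined as follows: $\gamma_{ik}$ exchanges $a\in A$ and $b\in B$ whenever $b$ is the $i$th neighbor of $a$ and $a$ is the $k$th neighbor of $b$, and it fixes all other points.

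Suppose that the degrees are bounded. An \textit{invariant measure} is a finite, nonnegative, finitely additive measure on the ambiguous subsets of $Z$, preserved by the involutions. A \textit{kernel} is a piecewise continuous function $M:Z\times Z\to\mathbb C$ with finite range, supported on pairs at a bounded graph distance.
\end{definition}

Kernels form a $*$-algebra under the matrix operations. Each is a linear combination of indicators of sets $\{(z,\gamma z):z\in E\}$, with $E$ ambiguous and $\gamma$ a product of involutions. Hence, for an invariant measure $\mu$,
\begin{equation}\label{transport}
\int\sum_{z'}M_{zz'}\,d\mu(z)=\int\sum_{z'}M_{z'z}\,d\mu(z).
\end{equation}

For a locally compact separable metrizable space $U$, let $C_0(U)$ be the space of continuous functions vanishing at infinity, with the pointwise topology. We also consider the supremum norm on it. Given linear topological spaces $E_i$ with such auxiliary norms, $\Pi^*_iE_i$ denotes the space of sequences $(f_i)$ with $\|f_i\|\to0$, carrying the product topology and the supremum norm. As in \cite{Gor} and \cite{GKM}, $E\bumpeq F$ means that for each $\varepsilon>0$ some uniform homeomorphism $u:E\to F$ satisfies $(1+\varepsilon)^{-1}\|f\|\le\|u(f)\|\le\|f\|$ for all $f$. This is an equivalence relation.

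\begin{proposition}[{\cite[Proposition 2.13]{Gor}, \cite[Section 2]{GKM}}]\label{split}
If $A$ is closed in $U$, then $C_0(U)\bumpeq C_0(A)\times C_0(U\setminus A)$. If $E_i\bumpeq F_i$ for all $i$, then $\Pi^*_iE_i\bumpeq\Pi^*_iF_i$.
\end{proposition}

The first statement is the cited one, applied to the one-point compactification of $U$. We also need the following form of Gul'ko's theorem on supports.

\begin{theorem}[\cite{Gu2}; see \cite{MP} or {\cite[Section 2]{ELV}}]\label{supports}
Let $X,Y$ be compacta and $\varphi:C_p(X)\to C_p(Y)$ a uniformly continuous surjection. Then $Y$ is covered by $F_\sigma$-sets $M(p,q)$, $p,q\in\N$, each admitting a Vietoris continuous map $K_p$ into the $q$-element subsets of $X$ such that $|\varphi(f)(y)-\varphi(g)(y)|\le p$ whenever $|f-g|<1$ on $K_p(y)$.
\end{theorem}

\section{Piecewise continuous bijections and $u$-equivalence}

No assumption on dimension is made in this section.

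\begin{theorem}\label{sufficiency}
If $h:X\to Y$ is a piecewise continuous bijection between compacta, then $C_p(X)\bumpeq C_p(Y)$.
\end{theorem}

The theorem rests on the following decomposition.

\begin{lemma}\label{decomposition}
If $\{S_k:k\in\N\}$ is a partition of a compactum $X$ into locally closed sets, then $C_p(X)\bumpeq\Pi^*_kC_0(S_k)$.
\end{lemma}

\begin{proof}
Call a locally closed set $V\subseteq X$ \textit{good} if $C_0(V')\bumpeq\Pi^*_kC_0(V'\cap S_k)$ for every locally closed $V'\subseteq V$. Locally closed subsets of a single $S_k$ are good. By Proposition \ref{split} and a rearrangement of factors, $V$ is good in each of two cases:
\begin{enumerate}[(i)]
\item $V$ has a relatively closed good subset with good complement;
\item $V$ is the topological sum of countably many good sets.
\end{enumerate}

Let $V$ be the union of all open good sets. By (i), finite unions of open good sets are good, hence so is every compact subset of $V$. Take a proper continuous function $\pi:V\to[1,\infty)$. By (ii), the sets $\bigcup_n\pi^{-1}(n)$ and $\bigcup_n\pi^{-1}((n,n+1))$ are good. So $V$ is good, by (i).

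If $V\ne X$, the Baire theorem gives a nonempty relatively open subset $V'$ of $X\setminus V$ contained in one $S_k$. Then $V\cup V'$ is open and good, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sufficiency}]
Cover $X$ by compact sets $C_k$ on which $h$ is continuous and put $S_k=C_k\setminus\bigcup_{i<k}C_i$. The sets $h(S_k)$ are locally closed, partition $Y$, and are homeomorphic to the respective $S_k$. Apply Lemma \ref{decomposition} to both partitions.
\end{proof}

\section{Markers and matchings in countable-dimensional spaces}

Our aim here is to obtain piecewise continuous versions of division by two and of the Schr\"oder--Bernstein theorem.

\begin{theorem}\label{matching}
Let $A$ and $B$ be countable-dimensional $\sigma$-compact spaces.
\begin{enumerate}[(a)]
\item Let $\iota:A\times\{0,1\}\to B\times\{0,1\}$ be a piecewise continuous injection with ambiguous image. Join $a$ to $b$ whenever $\iota(a,i)=(b,k)$ for some $i,k$. Then there is a piecewise continuous injection $A\to B$ with ambiguous image which keeps each point in its component of this graph.
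\item If there are piecewise continuous injections $A\to B$ and $B\to A$, then there is a piecewise continuous bijection $A\to B$.
\end{enumerate}
\end{theorem}

We need a way of cutting infinite orbits, and this is where dimension enters. Every countable-dimensional compactum has small transfinite dimension $\trind$, which is monotone with respect to subspaces \cite[Section 7.1]{E}. A \textit{minimal set} of a group action is a minimal nonempty closed invariant set.

\begin{lemma}\label{minimal}
Let a finitely generated group $\Gamma$ act by homeomorphisms on a countable-dimensional compactum $W$, and let $O\subseteq W$ be open. Then $O$ has a countable partition into $\sigma$-compact sets such that every minimal set meeting $O$ meets either infinitely many parts or a \emph{periodic} part, i.e., one consisting of points with finite orbits.
\end{lemma}

\begin{proof}
We use induction on $\alpha=\trind O$, for all actions at once. The case $O=\emptyset$ is trivial.

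First we note that the assertion holds for any pair $(W',O')$ such that $O'$ is covered by countably many compacta with $\trind<\alpha$. Put $W^0=W'$. As long as $O'\cap W^\xi\neq\emptyset$, use the Baire theorem to choose a nonempty relatively open $O^\xi\subseteq O'\cap W^\xi$ with $\trind O^\xi<\alpha$, and put $W^{\xi+1}=W^\xi\setminus\Gamma O^\xi$. Take intersections at limit stages. The process stops at a countable ordinal. The partitions given by the inductive assumption for $(W^\xi,O^\xi)$, together with the sets $(O'\cap\Gamma O^\xi)\setminus O^\xi$, are as required.

Now take a base $\{U_i:i\in\N\}$ of $O$ whose relative boundaries $B_i$ have $\trind<\alpha$. For $z,z'\in O$ write $z\prec z'$ if there is $n$ such that $z\in U_n$, $z'\notin\cl U_n$, and for each $i<n$ the two points are both in $U_i$ or both outside $\cl U_i$. This relation is open, transitive and irreflexive, so every nonempty compact subset of $O$ has a $\prec$-minimal element. Distinct points outside $\bigcup_iB_i$ are comparable. The set
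$$L=\{z\in O:\text{ no }z'\in O\cap\Gamma z\text{ satisfies }z'\prec z\}$$
is closed in $O$. Cover $O$ by compact subsets $\emptyset=C_0\subseteq C_1\subseteq\dots$ such that each $C_j\setminus L$ is compact. Let $W_j=W\setminus\Gamma(O\setminus C_j)$. This set is compact and invariant, and $L\cap W_j$ is open in it.

Let $V_j$ consist of the points of $W_j$ whose orbits contain at least two points of $L$. It is open in $W_j$. Two such points are incomparable, so $V_j\subseteq\bigcup_i\Gamma B_i$. By the second paragraph, the assertion holds for $W_j$ and $O_j=(V_j\cap O)\setminus C_{j-1}$.

Let $R_j$ consist of the points of $W_j\setminus V_j$ whose orbits are finite and meet $L$. It is open in $W_j\setminus V_j$. Indeed, the stabilizer of $z\in R_j\cap L$ has finite index, so it is finitely generated. If $z'\in W_j\setminus V_j$ is close to $z$, then $z'$ and its images under these generators lie in $L$, and therefore coincide. Thus $S_j=(R_j\cap O)\setminus C_{j-1}$ is locally closed.

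Partition each $C_j\setminus C_{j-1}$ into the parts of $O_j$, the periodic part $S_j$, and the rest. Suppose that a minimal set $M$ meets $O$ but meets only finitely many parts. Let $j$ be least with $M\cap O\subseteq C_j$. Then $M\subseteq W_j$, and $M\cap O$ is compact, so $M$ meets $L$. If $M$ meets $V_j$, then $M\subseteq V_j$; hence $M$ meets $O_j$, and so it meets a periodic part. Otherwise an orbit in $M$, being dense, meets the relatively open set $M\cap L$ exactly once. Then $M$ has an isolated point, so it is finite and meets $S_j$.
\end{proof}

\begin{proposition}\label{markers}
Let $Z$ be a countable-dimensional $\sigma$-compact space. Let $\mathcal G$ consist either of the involutions of a tame graph on $Z$ or of one piecewise continuous injection $Z\to Z$. Denote by $B(z,r)$ the set of images of $z$ under products of at most $r$ members of $\mathcal G$, and put $[z]=\bigcup_rB(z,r)$. There are $T:Z\to\N$ and integers $r_j$ such that each set $\{T\le j\}$ is compact, the members of $\mathcal G$ are continuous on it, and
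\begin{equation}\label{marker}
\text{if }T\le j\text{ on }B(z,r_j),\text{ then }|[z]|\le r_j.
\end{equation}
\end{proposition}

\begin{proof}
Cover $Z$ by compact sets $\emptyset=Z_0\subseteq Z_1\subseteq\dots$ on each of which all members of $\mathcal G$ are continuous and all but finitely many are the identity. Let $W_n$ be the largest subset of $Z_n$ mapped onto itself by every member of $\mathcal G$. It is compact, since its closure has the same property. Partition each $W_n\setminus Z_{n-1}$ by Lemma \ref{minimal}, and subdivide the periodic parts according to the size of the orbit. Adding the sets $Z_n\setminus(Z_{n-1}\cup W_n)$ we get a partition of $Z$. Cover $Z$ by compact sets $C_1,C_2,\dots$, each lying in one part, and let $T(z)=\min\{i:z\in C_i\}$.

Fix $j$ and put $C=\{T\le j\}$. The partition divides $C$ into finitely many clopen sets. If no $r_j$ works, there are $z_m$ with $B(z_m,m)\subseteq C$ and $|[z_m]|>m$. Let $z$ be a cluster point of $(z_m)$. The compact set $\cl[z]\subseteq C$ is mapped into itself by $\mathcal G$, so it contains a minimal set $M$ of some $W_n$. For the least $n$ with $M\subseteq Z_n$, the set $M$ meets $W_n\setminus Z_{n-1}$. Hence it meets a periodic part $S$. As $S\cap C$ is open in $C$, infinitely many of the sets $B(z_m,m)$ meet $S$. By injectivity, the corresponding $z_m$ lie in finite orbits of one fixed size, a contradiction.
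\end{proof}

\begin{proof}[Proof of Theorem \ref{matching}]
In (a) the graph on $Z=A\oplus B$ is tame. Counting edges with multiplicity, the degrees are $2$ on $A$ and at most $2$ on $B$. So its finite components are cycles and paths with both ends in $B$. In (b) let $h:Z\to Z$ be the union of the two injections and join each $z$ to $h(z)$. Here the finite components are cycles.

Apply Proposition \ref{markers} to the involutions or to $h$, respectively. Let $t(z)$ be the maximum of $T$ on $B(z,1)$. Call the components of the subgraph induced on $\{t\le j\}$ the \textit{$j$-segments}. By \eqref{marker} they are finite. The $j$-segment of a point can be found as in Fact \ref{procedure}; in case (b) this uses the compactness of $h(\{T\le j\})$.

We match points of $A$ with points of $B$ in stages. At stage $j$, pair off as many unmatched points as possible inside each $j$-segment. At most one point of the segment is left over. We choose it to have the largest value of $t$ among the previously unmatched points on its side. Thus a point $z$ left over earlier gets matched at stage $j$ if its $j$-segment contains a point of its own side with $t=j$.

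Suppose that $z$ is left over at some stage and its component is infinite. Take an infinite path $z=z_0,z_1,\dots$, namely the forward orbit in case (b). Let $z_i$ be its first point outside the current segment of $z$. Since $t(z_{i-1})<t(z_i)$, we have $t(z_i)=T(z_{i+1})\le t(z_{i+1})$. So $z_i$ and $z_{i+1}$ join the segment of $z$ at stages $t(z_i)$ and $t(z_{i+1})$, respectively. One of them is on the side of $z$, hence $z$ gets matched.

A finite component eventually becomes a segment. Therefore all points get matched, except for one point of $B$ in each component which is a finite path. The partner of a point, or the absence of one, is determined in finitely many steps. So Fact \ref{procedure} applies.
\end{proof}

\section{Gul'ko's supports and invariant measures}

In this section $X$ and $Y$ are arbitrary compacta.

\begin{theorem}\label{hall}
Suppose that $X$ and $Y$ are $u$-equivalent. Then there are increasing sequences of ambiguous sets $X_j^\circ\subseteq X_j\subseteq X$ and $Y_j\subseteq Y$, with $\bigcup_jX_j^\circ=X$ and $\bigcup_jY_j=Y$, and an increasing sequence of tame graphs $G_j$ of bounded degree between $X_j$ and $Y_j$, such that $G=\bigcup_jG_j$ is tame and every $G_j$-invariant measure $\mu$ satisfies
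\begin{equation}\label{inequality}
\mu(X_j^\circ)+\tfrac12\mu(X_j\setminus X_j^\circ)\le\mu(Y_j).
\end{equation}
\end{theorem}

Fix a uniform homeomorphism $\varphi:C_p(X)\to C_p(Y)$ and a metric on $Z=X\oplus Y$. The formula $J(f,g)=(\varphi^{-1}g,\varphi f)$ defines an involution of $C_p(Z)$. By Theorem \ref{supports}, there are piecewise continuous maps assigning to each $z\in Z$ a number $p(z)\in\N$ and a subset $K(z)$ of the opposite summand. The set $K(z)$ has at most $p(z)$ points, their mutual distances are at least $1/p(z)$, and
\begin{equation}\label{coarse}
|Jw(z)-Jw'(z)|\le p(z)\bigl(1+\max_{K(z)}|w-w'|\bigr)\quad\text{for }w,w'\in C_p(Z).
\end{equation}
To get \eqref{coarse}, subdivide the line segment from $w$ to $w'$. Put
\begin{align*}
Y_j&=\{y\in Y:p(y)\le j\},\\
X_j&=\{x\in X:p(x)\le j,\ K(x)\subseteq Y_j\},\\
\partial Y_j&=\{y\in Y_j:K(y)\not\subseteq X_j\},\\
\partial X_j&=\{x\in X_j:K(x)\cap\partial Y_j\ne\emptyset\},
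\end{align*}
and let $X_j^\circ=X_j\setminus\partial X_j$ and $\Omega_j=X_j\cup Y_j$. Below, the constants in $O(\cdot)$ depend only on $j$. We first replace $J$ by matrices.

\begin{lemma}\label{linear}
For every $j$ and $\eta>0$ there is a random matrix $M$, defined on a finite probability space, with the following properties. Each realization is a piecewise continuous function $\Omega_j\times\Omega_j\to[-2j,2j]$ with finite range, $M_{zz'}=0$ unless $z'\in K(z)$, and
$$\EE\sum_{z'}|(M^2-I)_{zz'}|=O(\eta)\quad\text{for every }z\in\Omega_j\setminus\partial Y_j.$$
\end{lemma}

\begin{proof}
We may assume that $\eta$ is small. Partition $Y$ into ambiguous sets $E_1,\dots,E_d$ of diameter less than $1/j$. Let $\mathcal F$ be the compact space of functions $F:\RR^d\to\RR$ which vanish at $0$ and are $j$-Lipschitz for the maximum norm, with locally uniform convergence. For $a\in\RR^d$ and $\delta>0$ put $F_{a,\delta}(v)=(F(a+\delta v)-F(a))/\delta$ and
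$$D_{a,\delta}(F)=\max\Bigl\{\bigl|F_{a,\delta}(v)-\sum_iv_iF_{a,\delta}(e_i)\bigr|:\|v\|\le4j^3\Bigr\}.$$
These functions are continuous and uniformly bounded on $\mathcal F$. By the theorems of Rademacher and Fubini, for each Borel probability $\nu$ on $\mathcal F$ some pair satisfies $\int D_{a,\delta}\,d\nu<\eta$. By the Hahn--Banach theorem, a convex combination of the $D_{a,\delta}$ is less than $\eta$ everywhere. So there is a random pair $(a,\delta)$, with finitely many values, such that $\EE D_{a,\delta}(F)<\eta$ for all $F\in\mathcal F$. Fix $R$ so that $t=R\delta\ge1/\eta$ for all these values.

Let $(w_n)$ be norm dense in $C(Z)$. For $v\in\RR^Z$ put $\Phi v(z)=Jw_n(z)$, where $n$ is least with $|w_n-v|<1$ on $K(z)$. By \eqref{coarse},
\begin{equation}\label{Phi}
|\Phi v(z)-Jw(z)|\le p(z)\bigl(2+\max_{K(z)}|v-w|\bigr)\quad\text{for }w\in C_p(Z).
\end{equation}
Hence, for $z\in\Omega_j$, the value $\Phi v(z)$ is a $j$-Lipschitz function of $v|K(z)$ up to an additive error $O(1)$. If $z\in\Omega_j\setminus\partial Y_j$, then $K(z)\subseteq\Omega_j$ and $\Phi\Phi v(z)=v(z)+O(1)$. To see this, apply \eqref{Phi} twice, starting with a continuous $w$ equal to $v$ on $\{z\}\cup K(K(z))$.

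The function $g=R\sum_ia_i\mathbf 1_{E_i}$ is a pointwise limit of functions $g_n\in C_p(Y)$. By uniform continuity, $\varphi^{-1}g_n$ converges pointwise to some $f_\infty$. The sets $f_\infty^{-1}((k-1,k+1))$, $k\in\mathbb Z$, are $\sigma$-compact, so there is a piecewise continuous $f$ with $|f-f_\infty|<1$. Put $u=(f,g)\in\RR^Z$. As $J$ fixes $(\varphi^{-1}g_n,g_n)$, inequality \eqref{Phi} gives $\Phi u=u+O(1)$ on $\Omega_j$. Define
$$\Psi v=\bigl(\Phi(u+tv)-u\bigr)/t.$$
Up to errors $O(\eta)$, the value $\Psi v(z)$, $z\in\Omega_j$, is $j$-Lipschitz in $v|K(z)$ and vanishes for $v=0$, and $\Psi\Psi v=v$ on $\Omega_j\setminus\partial Y_j$.

Let $e_{z'}$ be the indicator of $z'$. For $z\in\Omega_j$ and $z'\in K(z)\cap\Omega_j$, let $M_{zz'}$ be $\Psi e_{z'}(z)$ rounded down to a multiple of $\eta$. Let the other entries be $0$. Only the estimate for $M^2-I$ requires proof. We extend vectors by zero outside $\Omega_j$. For $z'\in\Omega_j$ we have $Me_{z'}=\Psi e_{z'}+O(\eta)$ on $\Omega_j$.

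Let $x\in X_j$. The points of $K(x)$ lie in distinct sets $E_i$, so we can regard $v\mapsto\Phi(Rv)(x)/R$ as a function on $\RR^d$. Up to a constant, it is within $O(1/R)$ of some $F_x\in\mathcal F$ depending on the same coordinates (take the infimal convolution with $j\|\cdot\|$). Put $\varepsilon_x=\eta+D_{a,\delta}(F_x)$. Then $\EE\varepsilon_x\le2\eta$ and
$$Mv(x)=\Psi v(x)+O(\varepsilon_x)\quad\text{whenever }\|v\|\le4j^3.$$
Taking $v=Me_{z'}$ we get $M^2e_{z'}(x)=e_{z'}(x)+O(\varepsilon_x)$.

Let $y\in Y_j\setminus\partial Y_j$ and $v=M^2e_{z'}$. Write $\approx$ for equality up to $O(\eta+\sum_{x\in K(y)}\varepsilon_x)$. On $K(y)$ we have $\Psi v\approx M^2Me_{z'}\approx Me_{z'}\approx\Psi e_{z'}$. Therefore
$$v(y)\approx\Psi\Psi v(y)\approx\Psi\Psi e_{z'}(y)\approx e_{z'}(y).$$
As each row of $M^2-I$ has at most $j^2+1$ nonzero entries, the lemma follows.
\end{proof}

The next lemma bounds the trace of an approximate idempotent independently of its norm. Its proof uses the Aluthge transform \cite{Al}.

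\begin{lemma}\label{trace}
Let $\mu$ be an invariant measure for a tame graph of bounded degree. Let $D$ be an ambiguous set and $Q$ a real kernel vanishing outside $D\times D$. Then
$$\int Q_{zz}\,d\mu\le\mu(D)+\Bigl(\mu(D)\int\sum_{z'}|(Q^2-Q)_{zz'}|^2\,d\mu\Bigr)^{1/2}.$$
\end{lemma}

\begin{proof}
We may assume that $\mu(D)=1$. By \eqref{transport}, $\tr N=\int N_{zz}\,d\mu$ is a tracial state on the algebra of kernels vanishing outside $D\times D$. Kernels are bounded operators on $\ell_2(D)$, so left multiplications are bounded for $\|N\|_2=(\tr NN^*)^{1/2}$. The GNS construction thus places us in a finite von Neumann algebra. Write $S=2Q-1=UP$, with $U$ unitary and $P\ge0$. Two applications of the Cauchy--Schwarz inequality give
\begin{align*}
|\tr S|^2&=|\tr(P^{1/2}UP^{1/2})|^2\le\|P^{1/2}UP^{1/2}\|_2^2\\
&=\tr(U^*PUP)\le\|PUP\|_2=\|S^2\|_2\le1+4\|Q^2-Q\|_2.
\end{align*}
Hence $\tr Q\le1+\|Q^2-Q\|_2$.
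\end{proof}

A point may belong to infinitely many sets $K(z)$, so $M$ need not be a kernel of any tame graph. We shall discard the entries which do not lie on short cycles.

\begin{proof}[Proof of Theorem \ref{hall}]
Let $H_j$ be the directed graph on $\partial X_j\cup\partial Y_j$ with arrows $z\to z'$ for $z'\in K(z)$. Put $s_j=1600j^{22}$. A closed directed walk in $H_j$ is \textit{short} if its length is positive and at most $2\cdot3^{s_j}+2$. The edges of $G_j$ are
\begin{itemize}
\item the pairs $x\in X_j$, $y\in Y_j$ with $x\in K(y)$ and $y\in K(x)$;
\item the arrows, undirected, which lie on short closed walks of $H_i$, $i\le j$.
\end{itemize}
Every $G_j$-neighbor of $z$ is reached from $z$ by a bounded number of applications of $K$ inside $\Omega_j$. So $G_j$ is tame and has bounded degree. A point $z$ is not a vertex of $H_i$ once $i$ exceeds the values of $p$ on $K(z)\cup K^2(z)\cup K^3(z)$. So $G$ is tame as well, and $\bigcup_jX_j^\circ=X$.

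Fix $j$ and a $G_j$-invariant measure $\mu$ of total mass $1$. Take $M$ from Lemma \ref{linear}, and let $Q$ be the restriction of $M^2$ to $\partial Y_j\times\partial Y_j$. Applying \eqref{transport} to the kernel $M_{xy}M_{yx}$ on $X_j\times Y_j$ we get $\int_{X_j}(M^2)_{xx}\,d\mu=\int_{Y_j}(M^2)_{yy}\,d\mu$. Hence
\begin{equation}\label{balance}
\mu(X_j)=\mu(Y_j\setminus\partial Y_j)+\EE\int_{\partial Y_j}Q_{yy}\,d\mu+O(\eta).
\end{equation}
Let $N=M^2-I$ and let $\Pi$ be the coordinate projection onto $Y_j\setminus\partial Y_j$. Then $Q^2-Q$ is the restriction of $MNM-M^2\Pi N$ to $\partial Y_j\times\partial Y_j$. This involves only rows of $N$ outside $\partial Y_j$. So each row of $Q^2-Q$ has expected $\ell_1$-norm $O(\eta)$.

For $y,y'\in\partial Y_j$ let $\rho(y,y')\le\infty$ be half the length of a shortest directed path in $H_j$ from $y'$ to $y$. Choose $r$ uniformly from $\{3,3^2,\dots,3^{s_j}\}$, independently of $M$. Obtain $Q_r$ from $Q$ by replacing the entries with $\rho(y,y')>r$ by zeros. Let $D$ be the set of points of $\partial Y_j$ lying on short closed walks of $H_j$. Then $Q_r$ is a kernel of $G_j$, it vanishes outside $D\times D$, and it has the same diagonal as $Q$. Each point of $D$ belongs to $K(x)$ for some $G_j$-neighbor $x\in\partial X_j$. So \eqref{transport} gives $\mu(D)\le j\mu(\partial X_j)$.

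Fix $y\in D$. Suppose that $y''$ is reached from $y$ by four arrows, with middle vertex $y'$. Then
$$\max\{\rho(y,y'),\rho(y',y'')\}-1\le\rho(y,y'')\le\rho(y,y')+\rho(y',y'').$$
Thus, if $\rho(y,y'')<r$, the $(y,y'')$ entries of $Q_r^2-Q_r$ and $Q^2-Q$ agree, and if $\rho(y,y'')>2r$, the former is $0$. There are at most $j^4$ such points $y''$, and the possible intervals $[r,2r]$ are disjoint. Hence, with probability at least $1-j^4/s_j$, row $y$ of $Q_r^2-Q_r$ arises from row $y$ of $Q^2-Q$ by replacing some entries by zeros. In any case its $\ell_1$-norm is at most $20j^8$. Consequently,
$$\EE\sum_{y'}|(Q_r^2-Q_r)_{yy'}|^2\le\frac{400j^{20}}{s_j}+O(\eta)=\frac1{4j^2}+O(\eta).$$
Apply Lemma \ref{trace} to $Q_r$, average using Jensen's inequality, substitute in \eqref{balance}, and let $\eta\to0$. We obtain
$$\mu(X_j)\le\mu(Y_j\setminus\partial Y_j)+\Bigl(1+\frac1{2j}\Bigr)\mu(D)\le\mu(Y_j)+\tfrac12\mu(\partial X_j),$$
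which is \eqref{inequality}.
\end{proof}

\section{Characterization of $u$-equivalent compacta}

The remaining implication of Theorem \ref{main} comes from the following result.

\begin{theorem}\label{injection}
If $X$ and $Y$ are $u$-equivalent compacta and $X$ is countable-dimensional, then so is $Y$, and there is a piecewise continuous injection $X\to Y$.
\end{theorem}

\begin{proof}
Use the notation of Theorem \ref{hall}. Every $x\in X_j$ has a $G_j$-neighbor, since otherwise the point mass at $x$ would violate \eqref{inequality}. With the roles of $X$ and $Y$ exchanged, this shows that $Y$ is covered by the images of $X$ under countably many piecewise continuous involutions. So $Y$ is countable-dimensional.

Let $a,b$ be finite topological sums of ambiguous subsets of $Z=X\oplus Y$; we write such sums additively. Let $a\le b$ mean that there is a piecewise continuous injection $a\to b$ with ambiguous image which keeps each point in its $G$-component. This relation is transitive and additive. By Theorem \ref{matching}(a),
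\begin{equation}\label{half}
2a\le2b\quad\text{implies}\quad a\le b.
\end{equation}
Suppose that a piecewise continuous map $E\to E'$ between ambiguous sets moves points a bounded distance in $G_j$. Numbering the points of each fiber, we find $N$ such that $E\le NE'$ and $\mu(E)\le N\mu(E')$ for all $G_j$-invariant measures $\mu$.

Take $T$ and $r_j$ from Proposition \ref{markers} for $G$. Increase $T$, keeping it piecewise continuous, so that $T(z)\le j$ implies that $z\in X_j^\circ\cup Y_j$ and that all edges at $z$ belong to $G_j$. Property \eqref{marker} persists. Let $d_j(z)$ be the graph distance from $z$ to $\{T>j\}$, and put
\begin{gather*}
F_j=\{z:d_j(z)=\infty\},\\
P_j=\{x\in X:d_j(x)\ge5\},\qquad P_j^+=\{x\in X:d_j(x)\ge3\}.
\end{gather*}
By \eqref{marker}, $F_j$ is a union of finite components and $d_j\le r_j$ outside $F_j$. So these sets are ambiguous. The sets $P_j$ increase to $X$. Following shortest paths to $\{T>j\}$ we obtain piecewise continuous maps
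\begin{equation}\label{maps}
P_j\setminus F_j\to P_j^+\setminus P_j\qquad\text{and}\qquad P_j^+\setminus F_j\to X_j\setminus P_j^+
\end{equation}
which move points a bounded distance in $G_j$.

We shall construct maps $f_j$ witnessing $P_j^+\le Y_j$, such that $f_j=f_{j-1}$ on $P_{j-1}$. Then $\bigcup_jf_j|P_j$ is the required injection. Start with $P_0=P_0^+=\emptyset$, and suppose that $f_{j-1}$ is given.

By \eqref{inequality} applied to counting measures, no component in $F_j$ has more points in $X$ than in $Y$. So we can extend $f_{j-1}|P_{j-1}$ injectively over $X\cap F_j$, inside each component. Put $\Omega=(X_j\cup Y_j)\setminus F_j$, $A=P_j^+\cap\Omega$, $B=Y\cap\Omega$, and
$$u=P_{j-1}\cap\Omega,\qquad a=A\setminus u,\qquad b=B\setminus f_{j-1}(u).$$
It remains to prove that $a\le b$.

Composing the first map in \eqref{maps}, for $j-1$, with $f_{j-1}$, we see that $u\le Nb$ for some $N$. Hence $B\le(N+1)b$. Every point of $X\cap\Omega$ has a $G_j$-neighbor in $B$, so $\Omega\le N'b$ for some $N'$.

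Let $\mu$ be a nonzero $G_j$-invariant measure concentrated on $\Omega$. Since $P_j^+\subseteq X_j^\circ$, inequality \eqref{inequality} gives $\mu(A)+\frac12\mu(X_j\setminus P_j^+)\le\mu(B)$. If $\mu(X_j\setminus P_j^+)=0$, then $\mu(A)=0$ by \eqref{maps}, so $\mu(B)=\mu(\Omega)>0$. In either case $\mu(A)<\mu(B)$.

In the space of simple functions on $\Omega$ with ambiguous level sets, let $\mathcal N$ be spanned by the functions $\mathbf 1_E-\mathbf 1_{\gamma E}$, where $\gamma$ is an involution of $G_j$. The affine space $\mathbf 1_B-\mathbf 1_A+\mathcal N$ meets the norm open cone of strictly positive functions. Otherwise a separating functional would be a nonzero invariant measure with $\mu(B)\le\mu(A)$. Passing to rational coefficients and clearing denominators we obtain
$$q\mathbf 1_A+\mathbf 1_\Omega+\sum_i\mathbf 1_{\gamma_iE_i}\le q\mathbf 1_B+\sum_i\mathbf 1_{E_i}$$
for some $q\in\N$ and finitely many ambiguous sets $E_i\subseteq\Omega$. For $w=qu+\sum_iE_i$ this yields $w+(q+1)a\le w+qb$. Moreover, $w\le q'b$ for some $q'$. Iterating $m$ times we get
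$$m(q+1)a\le w+mqb\le(mq+q')b.$$
For large $n$ and $m=\lceil2^n/(q+1)\rceil$ we have $mq+q'\le2^n\le m(q+1)$. Thus $2^na\le2^nb$, and $a\le b$ by \eqref{half}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
A space $u$-equivalent to a compactum is a compactum (\cite{U}; see \cite[Section 3]{GKM}). So (a)$\Rightarrow$(b) follows from Theorem \ref{injection}, applied in both directions. Theorem \ref{matching}(b) gives (b)$\Rightarrow$(c), since under (b) the space $Y$ is countable-dimensional. Finally, (c)$\Rightarrow$(a) is Theorem \ref{sufficiency}.
\end{proof}

\begin{corollary}
Let $X$ and $Y$ be countable-dimensional compacta.
\begin{enumerate}[(a)]
\item If each of them embeds in the other, then they are $u$-equivalent.
\item If they are $u$-equivalent, then $C_p(X\times S)\bumpeq C_p(Y\times S)$ for every compactum $S$. In particular, $C_p(X)\bumpeq C_p(Y)$.
\item If $C_p(X)^2$ and $C_p(Y)^2$ are uniformly homeomorphic, then so are $C_p(X)$ and $C_p(Y)$.
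\item $C_p(X)$ is uniformly homeomorphic to its square if and only if there is a piecewise continuous injection $X\oplus X\to X$.
\end{enumerate}
\end{corollary}

\begin{proof}
Parts (a) and (d) are instances of Theorem \ref{main}. For (b), take the product of a piecewise continuous bijection with the identity of $S$ and use Theorem \ref{sufficiency}. For (c), apply Theorem \ref{matching}(a) to a piecewise continuous bijection $X\oplus X\to Y\oplus Y$ and to its inverse.
\end{proof}

The assumption on dimension was needed only for Lemma \ref{minimal}, which leaves the following question.

\begin{question}
Are any two $u$-equivalent compacta first level Borel isomorphic?
\end{question}

\end{document}
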